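\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Confinement of vortex rings with large radius]{A short proof of the long time confinement of vortex rings with large radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an axisymmetric Euler flow without swirl whose initial vorticity is carried by $N$ rings of thickness $\eps$ and radius close to $|\log\eps|^\alpha$, $\alpha>1$. Butt\`a, Cavallaro, and Marchioro proved that, for $0<\beta<(\alpha-1)/4$, the cross sections of the rings stay within a distance $|\log\eps|^{-\beta}$ of a solution to the point vortex model for a time of order $\log|\log\eps|$. We give a short proof of this theorem, by a single induction on the moments of the vorticity about the point vortices. The proof covers the larger range $0<\beta<(\alpha-1)/3$.
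\end{abstract}

\keywords{Incompressible Euler flow, vortex rings, point vortex model, moments of the vorticity}
\subjclass[2020]{76B47; 37N10}

\maketitle

\section{Introduction}
\label{sec:1}

This paper concerns thin coaxial vortex rings in an ideal incompressible fluid. When the rings have a large radius, their cross sections are expected to move like point vortices in the plane. Our aim is to prove, by an elementary argument, that they do so for a long time, even if the radius is only a power of the logarithm of the thickness.

In cylindrical coordinates $(z,r,\theta)$, an axisymmetric velocity field without swirl has the form $(u_z,u_r,0)$, with components independent of $\theta$. Its vorticity is described by the scalar $\omega=\partial_zu_r-\partial_ru_z$, and the Euler equations take the form
\begin{equation}
\label{euler}
(\partial_t+u_z\partial_z+u_r\partial_r)\frac{\omega}{r}=0\,,\qquad \partial_z(ru_z)+\partial_r(ru_r)=0\,.
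\end{equation}
To describe rings of radius close to $r_0$ we use the coordinates $x=(x_1,x_2)=(z,r-r_0)$, which range in the half-plane $\Pi=\{x\colon x_2>-r_0\}$. The velocity $u=(u_z,u_r)$, assumed to vanish at infinity, is given by the Biot--Savart law $u(x,t)=\int\!\rmd y\,G(x,y)\,\omega(y,t)$. Writing $r=r_0+x_2$ and $r'=r_0+y_2$, the kernel is
\begin{equation}
\label{G}
G(x,y)=\frac{r'}{2\pi}\int_0^\pi\!\rmd\theta\,\frac{\big(r'-r\cos\theta,\ (x_1-y_1)\cos\theta\big)}{\big[|x-y|^2+2rr'(1-\cos\theta)\big]^{3/2}}\,.
\end{equation}

We work in the usual class of weak solutions \cite{UY,MP94}. If the initial vorticity is bounded and has compact support in $\Pi$, there is a unique global solution. Its velocity is continuous, and the particle trajectories, $\partial_t\phi_t(x)=u(\phi_t(x),t)$, $\phi_0(x)=x$, define a continuous flow of homeomorphisms of $\Pi$. In accordance with Eq.~\eqref{euler}, this flow preserves the measure $r\,\rmd x$ and transports $\omega/r$. No other result from the literature is needed in our proof.

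Fix distinct points $z_1,\dots,z_N\in\mathbb R^2$, nonzero real numbers $a_1,\dots,a_N$, and $M>0$. Let $\Sigma(\xi|\rho)$ be the open disk with center $\xi$ and radius $\rho$. For small $\eps>0$ we take as initial vorticity
\begin{equation}
\label{data1}
\omega_\eps(x,0)=\sum_{i=1}^N\omega_{i,\eps}(x,0)\,,
\end{equation}
where none of the functions $\omega_{i,\eps}(\cdot,0)$ changes sign and
\begin{equation}
\label{data2}
\supp\omega_{i,\eps}(\cdot,0)\subseteq\Sigma(z_i|\eps)\,,\quad \int\!\rmd x\,\omega_{i,\eps}(x,0)=a_i\,,\quad |\omega_{i,\eps}(x,0)|\le M\eps^{-2}\,.
\end{equation}
The evolution of this datum is to be compared with the point vortex model,
\begin{equation}
\label{pv}
\dot z_i(t)=\sum_{j\ne i}a_jK(z_i(t)-z_j(t))\,,\qquad z_i(0)=z_i\,,
\end{equation}
where
\begin{equation}
\label{K}
K(x)=-\frac{x^\perp}{2\pi|x|^2}\,,\qquad x^\perp=(x_2,-x_1)\,.
\end{equation}

For planar flows, the localization of the vorticity near the point vortices is due to Marchioro and Pulvirenti \cite{MP93}, and it was extended to times of order $|\log\eps|$ in \cite{BM}. Rings with $r_0=\eps^{-\alpha}$ were treated in \cite{Mar} on bounded time intervals and in \cite{CS} for long times. For $r_0=|\log\eps|^\alpha$, Cavallaro and Marchioro \cite{CM} dealt with $\alpha>2$ and short times. Butt\`a, Cavallaro, and Marchioro \cite{BCM} then reached every $\alpha>1$ and times of order $\log|\log\eps|$, using ideas from their study \cite{BCM2} of the case $\alpha=1$, in which the limiting dynamics is different. It is the theorem of \cite{BCM} that we prove here.

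The classical scheme shows that very little vorticity lies far from the center of a blob, and then estimates the velocity of the outermost particles. Since the vorticity can be as large as $\eps^{-2}$, ``very little'' must mean a power of $\eps$, whereas the deviation from the planar dynamics is only a negative power of $|\log\eps|$. In \cite{BCM} this gap is bridged by two successive iterations on the mass outside a disk, and the whole procedure is restarted on a diverging number of short time intervals.

We bound instead all the moments of the vorticity, and recover the support by letting their order tend to infinity. High moments were used for confinement by Gamblin in the appendix of \cite{ISG}. The idea on which we mainly rely is due to Cao, Fan, and Wang \cite{CFW}: the derivative of a moment is bounded by a \emph{convolution} of lower moments, and keeping this convolution gives control of the whole support. They obtain in this way the bound $O(t^{1/4})$ for the support of a nonnegative planar vorticity. Their argument uses the conservation of the center of vorticity and of the moment of inertia, neither of which holds for our blobs.

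Our contribution is a cruder form of that idea, which tolerates the interaction between the rings and their curvature. We take the moments about the point vortices themselves and add them over the rings, so that the centers of vorticity never appear. The convolution bound then reduces to the factorization of a difference of powers. The resulting inequalities are solved by induction, with the weights $p^{-2}$ familiar from the method of majorants, in place of the generating polynomials of \cite{CFW}. The proof involves no cutoff functions, no estimate on single trajectories, and no subdivision of the time interval.

\section{Main result}
\label{sec:2}

\textit{Notation}. The letter $C$ stands for positive constants whose value may vary from one occurrence to the next. They never depend on $\eps$, on the time $t$, or on the order $p$ of the moments. Likewise, the threshold implicit in ``for $\eps$ small'' never depends on $t$ or $p$. Supports are essential supports, and $a=\sum_i|a_i|$.

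Let $r_0=|\log\eps|^\alpha$ with $\alpha>1$. The solution splits as $\omega_\eps(x,t)=\sum_i\omega_{i,\eps}(x,t)$, where the $i$-th ring is defined by
\begin{equation}
\label{ring}
\omega_{i,\eps}(\phi_t(x),t)=\frac{r_0+\phi_{t,2}(x)}{r_0+x_2}\,\omega_{i,\eps}(x,0)
\end{equation}
and is set equal to zero outside $\Pi$. Each ring keeps its sign, and its support is $\Lambda_{i,\eps}(t)=\phi_t(\Lambda_{i,\eps}(0))$. Because $\phi_t$ preserves $r\,\rmd x$, for any continuous $f$ we have
\begin{equation}
\label{push}
\int\!\rmd x\,f(x)\,|\omega_{i,\eps}(x,t)|=\int\!\rmd x\,f(\phi_t(x))\,|\omega_{i,\eps}(x,0)|\,.
\end{equation}
In particular, $\int\!\rmd x\,\omega_{i,\eps}(x,t)=a_i$ at all times.

As in \cite{BCM}, we assume that Eq.~\eqref{pv} has a global solution with
\begin{equation}
\label{Rm}
R_m:=\inf_{t\ge0}\min_{i\ne j}|z_i(t)-z_j(t)|>0
\end{equation}
($R_m=\infty$ if $N=1$), and for $\beta>0$ we consider the confinement time
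\[
T_{\eps,\beta}:=\min_i\,\sup\big\{t>0\colon |x-z_i(s)|\le|\log\eps|^{-\beta}\ \ \forall\,x\in\Lambda_{i,\eps}(s)\ \ \forall\,s\in[0,t]\big\}\,.
\]
By Eq.~\eqref{data2} and the continuity of the flow, $T_{\eps,\beta}>0$ for $\eps$ small.

\begin{theorem}
\label{thm}
Let $r_0=|\log\eps|^\alpha$ with $\alpha>1$, and suppose that Eqs.~\eqref{data1}, \eqref{data2}, and \eqref{Rm} hold. For every $\beta\in\big(0,\frac{\alpha-1}{3}\big)$ there are $\eps_0>0$ and $\zeta>0$ such that
\[
T_{\eps,\beta}\ge\zeta\log|\log\eps|\qquad\forall\,\eps\in(0,\eps_0)\,.
\]
\end{theorem}

The result of \cite{BCM} is the same statement for $\beta\in\big(0,\frac{\alpha-1}{4}\big)$. We do not claim that the range in Theorem~\ref{thm} is optimal.

\section{Proof of Theorem \ref{thm}}
\label{sec:3}

We first write the velocity of a ring, relative to its point vortex, as the planar self-induced field plus a remainder. This gives a differential inequality for the moments, from which we bound all of them by induction. The bound forces the supports into disks much smaller than those in the definition of $T_{\eps,\beta}$, and the theorem follows by continuity.

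Fix $\beta$ as in the theorem and set
\[
\delta=|\log\eps|^{1-\alpha}\,,\qquad T=\min\{T_{\eps,\beta},\,\log|\log\eps|\}\,.
\]
Throughout this section $\eps$ is small, so that in particular $\eps\le\delta\le1$. For $t\in[0,T]$ and $x\in\Lambda_{i,\eps}(t)$ we have
\begin{equation}
\label{apriori}
|x-z_i(t)|\le\min\Big\{1,\frac{R_m}4\Big\}\,,\qquad |x_2|\le\frac{r_0}2\,,\qquad |\omega_\eps(x,t)|\le3M\eps^{-2}\,.
\end{equation}
The first bound comes from the definition of $T_{\eps,\beta}$. For the second, Eq.~\eqref{Rm} gives $|\dot z_i|\le C$, whence $|x|\le C\log|\log\eps|\le r_0/2$. Consequently the ratio in Eq.~\eqref{ring} is at most $3$, and the third bound follows because the supports are disjoint.

The geometry of the rings enters through the following estimate. It is a variant of \cite[Proposition 3.2]{CS}, and we prove it in Appendix~\ref{app}.

\begin{proposition}
\label{prop:G}
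If $x\ne y$ and $|x_2|,|y_2|\le r_0/2$, then
\[
|G(x,y)-K(x-y)|\le\frac2{r_0}\bigg[1+\log\Big(1+\frac{r_0}{|x-y|}\Big)\bigg]\,.
\]
\end{proposition}

For integers $p\ge1$ we define the moments
\begin{equation}
\label{Ip}
I_p(t):=\sum_{i=1}^N\int\!\rmd x\,|x-z_i(t)|^p\,|\omega_{i,\eps}(x,t)|\,.
\end{equation}

\begin{lemma}
\label{lem:v}
For $t\in[0,T]$ and $x\in\Lambda_{i,\eps}(t)$,
\[
u(x,t)-\dot z_i(t)=\int\!\rmd y\,K(x-y)\,\omega_{i,\eps}(y,t)+v_i(x,t)\,,
\]
where $|v_i(x,t)|\le C\big(|x-z_i(t)|+I_1(t)+\delta\big)$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{pv},
\begin{align*}
v_i(x,t)&=\int\!\rmd y\,[G(x,y)-K(x-y)]\,\omega_\eps(y,t)\\
&\quad+\sum_{j\ne i}\int\!\rmd y\,[K(x-y)-K(z_i(t)-z_j(t))]\,\omega_{j,\eps}(y,t)\,.
\end{align*}
In the first integral we use Proposition~\ref{prop:G}, Eq.~\eqref{apriori}, and the inequality $\log(1+r_0/d)\le\log(1+r_0/\eps)+\log_+(\eps/d)$, valid for $d>0$. The absolute value of this integral is then at most
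\[
\frac{2a}{r_0}\Big[1+\log\Big(1+\frac{r_0}\eps\Big)\Big]+\frac{6M}{r_0\eps^2}\int_{|y|<\eps}\!\rmd y\,\log\frac\eps{|y|}\le\frac{C|\log\eps|}{r_0}=C\delta\,.
\]
If $y\in\Lambda_{j,\eps}(t)$ with $j\ne i$, Eqs.~\eqref{Rm} and \eqref{apriori} show that the segment joining $x-y$ to $z_i(t)-z_j(t)$ stays at distance at least $R_m/2$ from the origin. Hence
\[
|K(x-y)-K(z_i(t)-z_j(t))|\le C\big(|x-z_i(t)|+|y-z_j(t)|\big)\,,
\]
and the sum over $j$ is bounded by $C(|x-z_i(t)|+I_1(t))$.
\end{proof}

The next inequality is our counterpart of the convolution inequality of \cite{CFW}.

\begin{proposition}
\label{prop:dI}
There is a constant $C_1$ such that, on $[0,T]$, for $p=2$ and for every $p\ge4$,
\begin{equation}
\label{dI}
\dot I_p\le C_1p\,\bigg[I_p+(I_1+\delta)I_{p-1}+\sum_{k=1}^{p-3}I_kI_{p-2-k}\bigg]\,,
\end{equation}
the sum being empty for $p=2$.
\end{proposition}

\begin{proof}
By Eq.~\eqref{push}, $I_p$ is continuously differentiable and
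\[
\dot I_p(t)=p\sum_i\int\!\rmd x\,|x-z_i(t)|^{p-2}(x-z_i(t))\cdot[u(x,t)-\dot z_i(t)]\,|\omega_{i,\eps}(x,t)|\,.
\]
We insert the decomposition of Lemma~\ref{lem:v}. The fields $v_i$ contribute at most $Cp\,[I_p+(I_1+\delta)I_{p-1}]$. Let $w_i(x)=|\omega_{i,\eps}(x+z_i(t),t)|$. Since $K$ is odd and each ring has a definite sign, the self-induced fields contribute
\begin{equation}
\label{self}
\frac p2\sum_i\frac{a_i}{|a_i|}\int\!\rmd x\!\int\!\rmd y\,H_p(x,y)\,w_i(x)\,w_i(y)\,,
\end{equation}
where
\[
H_p(x,y)=\big(|x|^{p-2}x-|y|^{p-2}y\big)\cdot K(x-y)=\big(|x|^{p-2}-|y|^{p-2}\big)\,x\cdot K(x-y)\,.
\]
The last equality holds because $(x-y)\cdot K(x-y)=0$, and it shows that $H_2=0$. For $p\ge4$ and $|x|\le|y|$, factoring the difference of powers and using $|y|-|x|\le|x-y|$, we find
\[
2\pi|H_p(x,y)|\le|x|\,\frac{|y|^{p-2}-|x|^{p-2}}{|x-y|}\le\sum_{k=1}^{p-2}|x|^k|y|^{p-2-k}\le2\sum_{k=1}^{p-3}|x|^k|y|^{p-2-k}\,.
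\]
In the final step the term $k=p-2$ has been bounded by the term $k=p-3$. The first and last members are symmetric in $x$ and $y$, so the restriction $|x|\le|y|$ can be dropped. The expression in Eq.~\eqref{self} is therefore at most $\frac p{2\pi}\sum_{k=1}^{p-3}I_kI_{p-2-k}$.
\end{proof}

\begin{proposition}
\label{prop:I}
There are constants $A,\kappa\ge1$ such that, with $\rho(t):=A\delta^{1/3}\rme^{\kappa t}$,
\begin{equation}
\label{bound}
I_p(t)\le b_p(t):=\frac{\rho(t)^{p+2}}{p^2}\qquad\forall\,p\ge1\quad\forall\,t\in[0,T]\,.
\end{equation}
\end{proposition}

\begin{proof}
We begin with $p\le3$. The Cauchy--Schwarz inequality gives $I_1^2\le aI_2$, so Eq.~\eqref{dI} with $p=2$ yields $\dot I_2\le C(I_2+\delta^2)$. Moreover, $I_2(0)\le a\eps^2\le a\delta^2$, and $I_3\le I_2$ by Eq.~\eqref{apriori}. By Gronwall's lemma there is thus a constant $C_2\ge1$ such that
\[
I_1(t)+\delta\le C_2\,\delta\,\rme^{C_2t}\,,\qquad I_3(t)\le I_2(t)\le C_2\,\delta^2\,\rme^{C_2t}\,.
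\]
We choose $A=9C_2$ and $\kappa=C_2+35C_1$, so that $\rho(t)^m\ge9C_2\,\delta^{m/3}\rme^{C_2t}$ for all $m\ge1$. As $\delta\le1$, the cases $m=3,4,5$ give Eq.~\eqref{bound} for $p=1,2,3$, and the case $m=1$ gives $I_1+\delta\le\rho$.

Now let $p\ge4$ and suppose that Eq.~\eqref{bound} holds for all lower orders. Then
\[
(I_1+\delta)I_{p-1}\le\frac{\rho^{p+2}}{(p-1)^2}\le2b_p\,.
\]
Furthermore, with $q=p-2\ge p/2$,
\[
\sum_{k=1}^{q-1}I_kI_{q-k}\le\sum_{k=1}^{q-1}\frac{\rho^{p+2}}{k^2(q-k)^2}=\frac{\rho^{p+2}}{q^2}\sum_{k=1}^{q-1}\Big(\frac1k+\frac1{q-k}\Big)^2\le\frac{8\rho^{p+2}}{q^2}\le32\,b_p\,.
\]
Hence $\dot I_p\le C_1p\,(I_p+34\,b_p)$, while $\dot b_p=(p+2)\kappa\,b_p\ge35\,C_1p\,b_p$. Subtracting,
\[
\frac{\rmd}{\rmd t}(I_p-b_p)\le C_1p\,(I_p-b_p)\,.
\]
It remains to check that $I_p(0)\le b_p(0)$. For $\eps$ small we have $(1+a)\eps\le\delta/4$, a condition that does not involve $p$, and then
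\[
I_p(0)\le a\eps^p\le\frac{\delta^p}{4^p}\le\frac{\delta^{(p+2)/3}}{p^2}\le b_p(0)\,.
\]
Thus $I_p\le b_p$ on $[0,T]$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $t\in[0,T]$ and $\lambda>\rho(t)$. By Proposition~\ref{prop:I},
\[
\int_{|x-z_i(t)|\ge\lambda}\!\rmd x\,|\omega_{i,\eps}(x,t)|\le\frac{I_p(t)}{\lambda^p}\le\rho(t)^2\Big(\frac{\rho(t)}\lambda\Big)^p\qquad\forall\,p\ge1\,.
\]
Letting $p\to\infty$ at fixed $\eps$ and $t$, we see that the left-hand side is zero. Therefore
\begin{equation}
\label{conf}
R(t):=\max_i\max_{x\in\Lambda_{i,\eps}(t)}|x-z_i(t)|\le A\,|\log\eps|^{-(\alpha-1)/3}\,\rme^{\kappa t}\qquad\forall\,t\in[0,T]\,.
\end{equation}
Choose $\zeta\in(0,1]$ with $\kappa\zeta<\frac{\alpha-1}3-\beta$, and suppose that $T_{\eps,\beta}<\zeta\log|\log\eps|$. Then $T=T_{\eps,\beta}$, and for $\eps$ small Eq.~\eqref{conf} gives
\[
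R(T_{\eps,\beta})\le A\,|\log\eps|^{\kappa\zeta-(\alpha-1)/3}<|\log\eps|^{-\beta}\,.
\]
The function $R$ is continuous on $[0,\infty)$, because $\Lambda_{i,\eps}(t)$ is the image of a fixed compact set under $\phi_t$. The strict inequality thus persists slightly beyond $T_{\eps,\beta}$, contrary to the definition of this time.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:G}}
\label{app}

Put $d=|x-y|$, and note that $r,r'\in[r_0/2,3r_0/2]$. The denominator in Eq.~\eqref{G} is $D(\theta)^3$, where
\[
D(\theta)^2=d^2+2rr'(1-\cos\theta)=d^2+4rr'\sin^2(\theta/2)\,,
\]
and the numerator is
\[
-\cos\theta\,(x-y)^\perp+(1-\cos\theta)\,(r',0)\,.
\]
Let $G_0(x,y)$ be obtained from $G(x,y)$ by replacing this numerator with the vector $-\cos(\theta/2)\,(x-y)^\perp$.

Since $\cos\theta\le\cos(\theta/2)\le1$ on $[0,\pi]$, the two numerators differ by at most $(d+r')(1-\cos\theta)\le(d+r')D^2/(2rr')$. Using $D\ge d$ and $D\ge\frac12(d+r_0\theta/\pi)$, we obtain
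\[
|G(x,y)-G_0(x,y)|\le\frac{d+r'}{4\pi r}\int_0^\pi\frac{\rmd\theta}{D(\theta)}\le\frac1{2r_0}+\frac3{2r_0}\log\Big(1+\frac{r_0}d\Big)\,.
\]
The kernel $G_0$ can be computed exactly. Indeed, $2\sin(\theta/2)/(d^2D)$ is a primitive of $\cos(\theta/2)/D^3$, so that
\[
G_0(x,y)=\frac{2r'}{D(\pi)}\,K(x-y)\,.
\]
Here $D(\pi)$ is the length of the vector $(x_1-y_1,r+r')$, which lies at distance $d$ from $(0,2r')$. Hence $|D(\pi)-2r'|\le d$ and $D(\pi)\ge r_0$, which give
\[
|G_0(x,y)-K(x-y)|\le\frac d{r_0}\,|K(x-y)|=\frac1{2\pi r_0}\,.
\]
The proposition follows by adding the two estimates.\qed

\end{document}
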